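\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\NC}{{\sf NC}}
\newcommand{\bk}{\bar\kappa}
\newcommand{\st}{{\ast}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Noncrossing partitions and fermionic quasisymmetric coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the bigraded Hilbert series of the quasisymmetric coinvariants in two sets of $n$ anticommuting variables, for all $n$. This solves the diagonal fermionic case of a problem of Bergeron, Chan, Soltani, and Zabrocki. We give a monomial basis of the quotient, and a basis of its dual built from noncrossing partitions with blocks of sizes $1$, $2$, $3$, and $6$. The pairing between the two is triangular for the Bruhat order on noncrossing partitions. In particular, we obtain the multiplicity of every two-column Schur function in the quasisymmetric coinvariants of any number of sets of commuting variables.
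\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E_n$ be the exterior algebra over $\mathbb{Q}$ on $\theta_1,\xi_1,\ldots,\theta_n,\xi_n$, and put $\omega_i:=\theta_i\xi_i$. A word $\alpha=\alpha_1\cdots\alpha_r$ in the letters $\theta,\xi,\omega$ defines a \defn{monomial quasisymmetric polynomial}
\[M_\alpha:=\sum_{1\leq i_1<\cdots<i_r\leq n}(\alpha_1)_{i_1}\cdots(\alpha_r)_{i_r}.\]
Let $I_n$ be the ideal generated by the $M_\alpha$ with $r\geq 1$. We call $R_n:=E_n/I_n$ the ring of \defn{fermionic diagonal quasisymmetric coinvariants}. In its Hilbert series $\Hilb(R_n;q,t)$, the variable $q$ records the degree in $\theta$ and $t$ the degree in $\xi$.

The following theorem determines these series.

\begin{theorem}\label{thm:main}
Let $P$ and $L$ be the unique power series in $z$ without constant term such that
\begin{align*}
L&=(qP^2-L)(tP^2-L),\\
P&=z\left(1-2L+(q+t)P^2+2qtP^3+qtP^2\,\frac{L(2-L)}{1-L}\right).
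\end{align*}
Then
\[\sum_{n\geq 0}\Hilb(R_n;q,t)\,z^{n+1}=\frac{P}{1-P-L}.\]
\end{theorem}

The formula comes from a pair of explicit bases. A \defn{harmonic} is a linear form on $E_n$ that vanishes on $I_n$.

\begin{theorem}\label{thm:basis}
The monomials of the admissible words of length $n$ (Definition~\ref{def:adm}) form a basis of $R_n$. The space of harmonics has a basis in which each element is a product, over the blocks of a noncrossing partition of $\{1,\ldots,n\}$, of explicit harmonics on $1$, $2$, $3$, or $6$ indices.
\end{theorem}

The corresponding quotient by \emph{symmetric} polynomials was determined by Kim and Rhoades~\cite{KR}, who showed that it has dimension $\binom{2n-1}{n}$.

The problem goes back to Aval, F.~Bergeron, and N.~Bergeron. They proved that the quasisymmetric coinvariants in one set of commuting variables have Catalan dimension~\cite{ABB1}, and conjectured a Hilbert series for two commuting sets~\cite{ABB2}. Li~\cite{Li} computed the components of degree one in the second set, and Aval and F.~Bergeron~\cite{AB} studied the series for arbitrarily many commuting sets. Quasisymmetric functions involving anticommuting variables were introduced in~\cite{FLP}. N.~Bergeron, Chan, Soltani, and Zabrocki~\cite[Section 1]{BCSZ} then asked for the coinvariants in several sets of commuting and anticommuting variables. They solved the case of one anticommuting set, where the monomials are indexed by ballot sequences and the harmonics by noncrossing pairings. Theorem~\ref{thm:main} solves the case of two anticommuting sets, and specializes to theirs at $t=0$. We do not obtain the full series for three anticommuting or two commuting sets.

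The order in our triangularity argument appears in the work of Gobet and Williams~\cite{GW}. They encode a noncrossing partition by a vector, and show that comparing these vectors componentwise is the Bruhat order. This is the order that makes Zinno's basis~\cite{Z} of the Temperley-Lieb algebra triangular with respect to the diagram basis. We use the same comparison to pair noncrossing products of harmonics with monomials. For one commuting set, Bruhat order on noncrossing partitions has already been linked to quasisymmetric coinvariants in~\cite{BG,BGNST}. Our blocks of size $2$ are those of~\cite{BCSZ}, and we construct the larger ones with a variant of the trimming operators of Nadeau, Spink, and Tewari~\cite{NST}.

The proof of Theorem~\ref{thm:basis} occupies Sections~\ref{sec:ideal} to~\ref{sec:bruhat}. In Section~\ref{sec:ideal}, we rewrite the generators of $I_n$ as a single equation. In Section~\ref{sec:adm}, we define admissible words and show that their monomials span $R_n$. In Section~\ref{sec:nc}, we attach a noncrossing partition and a harmonic to each admissible word, and in Section~\ref{sec:bruhat} we prove triangularity. Counting admissible words in Section~\ref{sec:hilb} gives Theorem~\ref{thm:main}. Section~\ref{sec:ext} treats the top degree and the consequences for commuting variables.

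\section{The Quasisymmetric Ideal}\label{sec:ideal}

In this section, we fix notation and record two properties of $I_n$.

The \defn{letters} are $1,\theta,\xi,\omega$, of degrees $0,1,1,2$. They form a basis of the exterior algebra on $\theta$ and $\xi$, where $\omega=\theta\xi$. We call $\theta$ and $\xi$ \defn{colors}, and write $\bar\theta=\xi$ and $\bar\xi=\theta$. A word $u=u_1\cdots u_n$ in the four letters has the monomial
\[x^u:=(u_1)_1(u_2)_2\cdots(u_n)_n,\]
where $1_i=1$. These monomials form a basis of $E_n$. Words named $\alpha,\beta,\gamma$ never contain the letter $1$, and $M_\emptyset=1$.

Let $[n]:=\{1,\ldots,n\}$. For $B\subseteq[n]$, the variables with indices in $B$ generate a copy $E_B$ of $E_{|B|}$, which contains a copy $I_B$ of $I_{|B|}$. We write $u|_B$ for the subword of $u$ in the positions $B$. A set partition of $[n]$ is \defn{noncrossing} if there are no $i<j<k<l$ with $i,k$ in one block and $j,l$ in another.

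\begin{lemma}\label{lem:ideal}\leavevmode
\begin{enumerate}
\item The automorphism of $E_n$ that adds $1$ to every index modulo $n$ preserves $I_n$.
\item Let $B_1,\ldots,B_m$ be the blocks of a noncrossing partition of $[n]$, and let $\varphi_j$ be a harmonic on $E_{B_j}$. Then the linear form $f_1\cdots f_m\mapsto\prod_j\varphi_j(f_j)$, where $f_j\in E_{B_j}$, is a harmonic on $E_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Cauchy kernel of noncommutative symmetric functions~\cite{GKLLRT}. Let $Z_\theta,Z_\xi,Z_\omega$ be free noncommuting indeterminates that commute with $E_n$, and put
\[g_i:=1+\theta_iZ_\theta+\xi_iZ_\xi+\omega_iZ_\omega.\]
Each $g_i$ is invertible, since $g_i-1$ is nilpotent. We have $g_1\cdots g_n=\sum_\alpha M_\alpha Z_{\alpha_1}\cdots Z_{\alpha_r}$. Hence an ideal contains $I_n$ if and only if $g_1\cdots g_n=1$ modulo that ideal. Conjugating this equation by $g_1$ gives $g_2\cdots g_ng_1=1$, which proves (1).

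Modulo the ideal generated by all the $I_{B_j}$, the ordered product of the $g_i$ over any block is $1$. A noncrossing partition has a block that is an interval, and deleting it leaves a noncrossing partition. By induction $g_1\cdots g_n=1$ modulo this ideal, which therefore contains $I_n$. The form in (2) vanishes on this ideal.
\end{proof}

\section{Admissible Words}\label{sec:adm}

In this section, we read a word from left to right while keeping a stack. The words that can be read to the end give a spanning set of $R_n$.

\subsection{Stacks}

A \defn{stack} is a word in the symbols $\st,\theta,\xi$ whose colors, read from the left, are $\theta,\xi,\theta,\xi,\ldots$. The \defn{next color} $\kappa(T)$ of a stack $T$ is the color that can be appended to it. A stack $S$ is \defn{open} if $S=T\st$ or $S=T\st\kappa$, where $T$ is a stack and $\kappa=\kappa(T)$.

The symbol $\st$ \defn{accepts} each of the letters $\theta,\xi,\omega$, and a color accepts only itself. For a letter $a\neq1$, let $S/a$ be obtained from $S$ by deleting the last symbol that accepts $a$, together with everything after it. If no symbol accepts $a$, then $S/a$ is undefined.

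\begin{definition}\label{def:adm}
For a stack $S$ and a letter $a$, define $S\cdot a$ as follows.
\begin{itemize}
\item $S\cdot1:=S\st$.
\item If $S=T\st$ or $S=T\st\kappa$ is open, with $\kappa=\kappa(T)$, then
\[S\cdot\bk:=T\kappa,\qquad S\cdot\omega:=T/\kappa,\qquad S\cdot\kappa:=S/\kappa.\]
\item If $S$ is not open, then $S\cdot a:=S/a$ for $a\neq1$.
\end{itemize}
Let $S(u):=(\cdots((\emptyset\cdot u_1)\cdot u_2)\cdots)\cdot u_n$. The word $u$ is \defn{admissible} if all of these steps are defined.
\end{definition}

\begin{example}
The admissible words of length $3$ are
\[111,\quad 11\theta,\quad 11\xi,\quad 11\omega,\quad 1\theta1,\quad 1\xi1,\quad 1\xi\theta.\]
\end{example}

\begin{lemma}\label{lem:steps}
The defined steps are exactly the following, where $T$ is any stack and $\kappa=\kappa(T)$:
\begin{enumerate}[\upshape(a)]
\item $T\to T\st$, on the letter $1$;
\item $T\st\to T\kappa$ and $T\st\kappa\to T\kappa$, on the letter $\bk$;
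\item $T\sigma\to T$ on the letter $\kappa$, where $\sigma$ is $\st$, $\kappa$, or $\kappa\bk$;
\item $T\sigma\to T$ on the letter $\omega$, where $\sigma$ is one of
\[\st\st,\quad \st\st\kappa,\quad \st\kappa\st,\quad \st\kappa\st\bk,\quad \kappa\bk\st,\quad \kappa\bk\st\kappa,\]
or $\sigma=\st\kappa\bk\cdots$ consists of $\st$ followed by at least two colors.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonempty stack that is not open is a single color or ends in two colors. On such a stack, a color deletes one or two final colors, and $\omega$ deletes a word of the last type in (d). For an open stack $U\st$ or $U\st\kappa(U)$, only the letter $\omega$ needs comment. Since colors alternate, $U/\kappa(U)$ deletes the last symbol of $U$ if it is $\st$, and the last two symbols otherwise. In terms of the next color $\kappa$ of what remains, the deleted part of $U$ is $\st$, $\st\kappa$, or $\kappa\bk$. This gives the six listed words.
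\end{proof}

\subsection{Spanning}

We order the letters in a way that depends on the stack. At an open stack, with $\kappa$ as in Definition~\ref{def:adm}, we set
\[1<\bk<\omega<\kappa.\]
At any other stack, and at an undefined one, we set $1<\omega<\theta<\xi$. For distinct words of the same length with longest common prefix $v$, we write $u\prec u'$ if the letter following $v$ in $u$ is the smaller one at $S(v)$. This is a total order.

Say that $\alpha=\alpha_1\cdots\alpha_r$ \defn{fits} $S$ if $S$ has a subsequence of $r$ symbols accepting $\alpha_1,\ldots,\alpha_r$ in this order. By convention no word, not even the empty one, fits an undefined stack. Matching the last letter as far to the right as possible shows that
\begin{equation}\label{eq:fit}
\beta b\text{ fits }S\iff\beta\text{ fits }S/b.
\end{equation}
Write $M^{(i)}_\alpha$ for the polynomial $M_\alpha$ of $E_i$. For a word $u$ of length $i$, let $F(u)$ be the span of all $M_\alpha^{(i)}x^{u'}$ with $u'\prec u$ and $\alpha$ arbitrary.

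\begin{proposition}\label{prop:span}
If $u$ has length $i$ and $\alpha$ does not fit $S(u)$, then $M^{(i)}_\alpha x^u\in F(u)$.
\end{proposition}

\begin{proof}
We use induction on $i$. If $i=0$, then $\alpha$ is nonempty and $M_\alpha^{(0)}=0$. Assume the statement for $u$, put $S=S(u)$, and write
\[[\beta,a]:=M^{(i)}_\beta a_{i+1}x^u,\qquad\{\beta,a\}:=M^{(i+1)}_\beta a_{i+1}x^u=\pm M_\beta^{(i+1)}x^{ua}.\]
We must show that $\{\beta,a\}\in F(ua)$ when $\beta$ does not fit $S\cdot a$. Separating the terms of $M^{(i+1)}_{\beta b}$ that involve the index $i+1$ gives
\begin{equation}\label{eq:rec}
\{\emptyset,a\}=[\emptyset,a],\qquad\{\beta b,a\}=[\beta b,a]+[\beta,ba].
\end{equation}
Here $ba$ is the exterior product and the bracket is extended linearly. In particular $\{\beta,\omega\}=[\beta,\omega]$.

By~\eqref{eq:rec} and descending induction on the degree of $a$, each $[\beta,a]$ is a linear combination of elements $\{\gamma,b\}$. The same holds with any $u'\prec u$ in place of $u$, so $F(u)\,a_{i+1}\subseteq F(u1)$ for every letter $a$. The induction hypothesis now gives
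\begin{equation}\label{eq:first}
[\beta,a]\in F(u1)\quad\text{if $\beta$ does not fit $S$.}
\end{equation}
Since $F(u1)\subseteq F(ua)$, we are done if $S$ is undefined. We are also done if $a=1$: if $\beta b$ does not fit $S\st$, then neither $\beta b$ nor $\beta$ fits $S$.

Now let $a\neq1$. Then $F(ua)$ contains every $\{\beta b,1\}=[\beta b,1]+[\beta,b]$. By~\eqref{eq:fit} and~\eqref{eq:first}, for each letter $b\neq 1$,
\begin{equation}\label{eq:second}
[\beta,b]\in F(ua)\quad\text{if $\beta$ does not fit $S/b$.}
\end{equation}
Suppose that $\beta$ does not fit $S\cdot a$. There are four cases.
\begin{enumerate}
\item \emph{$S$ is not open and $a=\omega$.} Then $S\cdot a=S/\omega$, and~\eqref{eq:second} applies directly.
\item \emph{$a$ is a color and $\omega<a$ at $S$.} Then $S\cdot a=S/a$, and $F(ua)$ contains every $[\gamma,\omega]$. Hence $\{\beta,a\}\equiv[\beta,a]$ modulo $F(ua)$, and~\eqref{eq:second} applies.
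\item \emph{$S$ is open and $a=\bk$.} Here $S/\bk=S/\omega=T$. As $\beta$ does not fit $T\kappa$, it does not fit $T$, so $[\beta,\bk]\in F(ua)$. The other term in~\eqref{eq:rec} vanishes unless $\beta=\gamma\kappa$, in which case it is $\pm[\gamma,\omega]$. Then $\gamma$ does not fit $T$, so this term also lies in $F(ua)$.
\item \emph{$S$ is open and $a=\omega$.} Since $\bk<\omega$, the space $F(ua)$ contains
\[\{\beta\kappa,\bk\}=[\beta\kappa,\bk]\pm[\beta,\omega].\]
As $\beta$ does not fit $T/\kappa$, the word $\beta\kappa$ does not fit $T=S/\bk$. So $[\beta\kappa,\bk]\in F(ua)$ by~\eqref{eq:second}, and therefore $[\beta,\omega]\in F(ua)$.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{cor:span}
The monomials of the admissible words of length $n$ span $R_n$.
\end{corollary}

\begin{proof}
If $u$ is not admissible, then the empty word does not fit $S(u)$. By Proposition~\ref{prop:span}, $x^u$ is congruent modulo $I_n$ to a linear combination of monomials $x^{u'}$ with $u'\prec u$. Induction along $\prec$ finishes the proof.
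\end{proof}

\section{Noncrossing Partitions}\label{sec:nc}

In this section, we cut each admissible word into small noncrossing pieces and construct a harmonic for each piece. The \defn{elementary words} are
\[1,\qquad 1c,\qquad 1c\bar c,\qquad 11\omega,\qquad 1c1\bar c1\omega,\qquad 11c1\bar c\omega,\]
where $c$ is a color.

\subsection{From Words to Partitions}

\begin{proposition}\label{prop:partition}
Every admissible word $u$ of length $n$ has a noncrossing partition $\pi(u)$ of $[n]$ such that, for each block $B$:
\begin{itemize}
\item the word $u|_B$ is elementary, and
\item if $u|_B$ contains two colors, then the first of them is read in $u$ by a step of type {\upshape(b)}.
\end{itemize}
\end{proposition}

\begin{proof}
We label the symbols of the stack as $u$ is read. A symbol $\st$ carries one position $i$ with $u_i=1$. A color $c$ carries two positions $i<i'$ with $u_iu_{i'}=1\bar c$, where step $i'$ has type (b). Step $j$ changes the labels as follows.
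\begin{itemize}
\item In type (a), the new $\st$ is labeled $\{j\}$.
\item In type (b), the new color is labeled by $j$ together with the label of the $\st$ that it replaces. If a color is deleted, its label becomes a block.
\item In types (c) and (d), we select some symbols of $\sigma$. In type (c), select the first. In type (d), select the two symbols $\st$ if there are two, and the first three symbols otherwise. The selected labels together with $j$ become one block, and every other label in $\sigma$ becomes a block of its own.
\end{itemize}
After the last step, each remaining label becomes a block. By the lists in Lemma~\ref{lem:steps}, the block containing $j$ has word $1\kappa$ or $1\bk\kappa$ in type (c). In type (d) it has word $11\omega$, $1\bk1\kappa1\omega$, or $11\bk1\kappa\omega$. So both stated properties hold.

It remains to see that no two blocks cross. By induction, the labels increase along the stack, and no position on the stack lies between two elements of a block already formed. Indeed, every step forms its blocks from the current position and a final segment of the stack. Hence a new block cannot cross an older one. Among the blocks formed at the same time, all but at most one are single labels. Since the labels increase, these blocks do not cross either.
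\end{proof}

\begin{example}
Reading $u=11\xi1\theta1\xi\omega$ produces the stacks
\[\st,\quad\st\st,\quad\st\theta,\quad\st\theta\st,\quad\st\theta\xi,\quad\st\theta\xi\st,\quad\st\theta\xi\theta,\quad\emptyset.\]
The blocks of $\pi(u)$ are $\{1,2,3,4,5,8\}$ and $\{6,7\}$, with words $11\xi1\theta\omega$ and $1\xi$.
\end{example}

\subsection{From Partitions to Harmonics}

The \defn{vector} $d(u)$ of a word $u$ has entries
\[d_i(u):=\deg u_1+\cdots+\deg u_i.\]
We compare vectors componentwise.

\begin{lemma}\label{lem:elem}
For every elementary word $e$ there is a harmonic $\varphi_e$ with $\varphi_e(x^e)=\pm1$ and the following property. If $\varphi_e(x^u)\neq0$, then $u$ has the same bidegree as $e$, and $d(u)\geq d(e)$.
\end{lemma}

\begin{proof}
For $e=1$, take the constant term. For the other words, we use differences of substitutions as in~\cite{NST}.

Let $r\leq m$ and $\epsilon\in\{0,1\}^r$. Define an algebra map $\rho_\epsilon:E_{m+r}\to E_m$ as follows: for each $j\leq r$, set to zero the variables of index $2j-\epsilon_j$, and then renumber the remaining indices in order. Each $\rho_\epsilon$ sends $M_\alpha$ to $M_\alpha$. Hence
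\[D:=\sum_\epsilon(-1)^{\epsilon_1+\cdots+\epsilon_r}\rho_\epsilon\]
satisfies $D(M_\alpha f)=M_\alpha D(f)$. Moreover, $D(x^u)=0$ unless each of the pairs $u_1u_2,\ldots,u_{2r-1}u_{2r}$ contains exactly one letter $1$. In that case $D(x^u)=\pm x^{v}$, where $v$ is obtained by deleting these $r$ letters.

The image of $D$ therefore lies in the ideal $J$ spanned by the $x^v$ with $v_1,\ldots,v_r\neq1$. If a linear form $\psi$ on $J$ vanishes on $M_\alpha J$ for every nonempty $\alpha$, then $\psi\circ D$ is a harmonic. Since $J$ begins in degree $r$, this is automatic when $\psi$ is supported in degree $r$. When $\psi$ is supported in degree $r+1$, only $M_\theta$ and $M_\xi$ have to be checked. In each case below, $\psi$ is zero on all monomials that are not mentioned.

\emph{Size $2$.} Take $m=r=1$ and $\psi(c_1)=1$. The harmonic is supported on $1c$ and $c1$.

\emph{Size $3$.} Take $m=2$ and $r=1$, with $\psi(\omega_1)=\psi(\xi_1\theta_2)=1$ and $\psi(\theta_1\xi_2)=-1$. This form vanishes on
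\[M_\theta\,\xi_1=\omega_1-\xi_1\theta_2\qquad\text{and}\qquad M_\xi\,\theta_1=-\omega_1-\theta_1\xi_2.\]
The harmonic is $\pm1$ on $1c\bar c$ and on $1\omega1$. Every word in its support has $d\geq(0,1,2)$, so it serves for $e=1c\bar c$. Rotating it by Lemma~\ref{lem:ideal}(1) gives a harmonic that is $\pm1$ on $11\omega$. For this word the condition $d\geq(0,0,2)$ is automatic.

\emph{Size $6$.} Take $m=r=3$. On the six rearrangements of the word $\theta\xi\omega$, let $\psi$ be $1$ if $\theta$ precedes $\xi$, and $-1$ otherwise. This form vanishes on
\begin{align*}
M_\theta\,\theta_1\xi_2\xi_3&=\theta_1\xi_2\omega_3-\theta_1\omega_2\xi_3,\\
M_\theta\,\xi_1\theta_2\xi_3&=\omega_1\theta_2\xi_3+\xi_1\theta_2\omega_3,\\
M_\theta\,\xi_1\xi_2\theta_3&=\omega_1\xi_2\theta_3-\xi_1\omega_2\theta_3.
\end{align*}
It is invariant under the automorphism exchanging $\theta$ and $\xi$, which negates $\omega$. So it also vanishes on the three corresponding multiples of $M_\xi$.

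The harmonic is $\pm1$ on the words that place $\theta,\xi,\omega$ one in each of the pairs $\{1,2\}$, $\{3,4\}$, $\{5,6\}$, and is zero on all others. These words have $d\geq(0,1,1,2,2,4)$, so it serves for $e=1c1\bar c1\omega$. After rotation the pairs are $\{2,3\}$, $\{4,5\}$, $\{6,1\}$. Then $d\geq(0,0,1,1,2,4)$ on the support, as required for $e=11c1\bar c\omega$.
\end{proof}

\begin{definition}
For an admissible word $u$, let $\Phi_u$ be the product of the harmonics $\varphi_{u|_B}$ over the blocks $B$ of $\pi(u)$, taken in any fixed order.
\end{definition}

By Lemma~\ref{lem:ideal}(2), $\Phi_u$ is a harmonic. Its values on monomials are
\begin{equation}\label{eq:product}
\Phi_u(x^{u'})=\pm\prod_{B\in\pi(u)}\varphi_{u|_B}\big(x^{u'|_B}\big).
\end{equation}

\section{Bruhat Order}\label{sec:bruhat}

In this section, we show that the harmonics $\Phi_u$ pair triangularly with the admissible monomials.

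Let $\NC(\mathfrak{S}_n)$ be the set of noncrossing partitions of $[n]$, viewed as permutations whose cycles are the blocks in increasing order. We use the following result of Gobet and Williams, stated in terms of their diagonal vectors.

\begin{theorem}[{\cite[Theorem 1.1 and Section 5.2]{GW}}]\label{thm:gw}
The Bruhat order on $\NC(\mathfrak{S}_n)$ is isomorphic to the componentwise order on the integer vectors $(w_1,\ldots,w_{n-1})$ for which $0\leq w_i\leq i$ and $i-w_i$ is weakly increasing.
\end{theorem}

Every elementary word has $d_i<i$ for all $i\geq1$. By Proposition~\ref{prop:partition}, so does every admissible word $u$. The numbers $w_i=i-d_{i+1}(u)$ therefore define an element $\tau(u)\in\NC(\mathfrak{S}_n)$, in general different from $\pi(u)$. By Theorem~\ref{thm:gw}, for admissible $u$ and $u'$,
\[\tau(u')\leq\tau(u)\text{ in Bruhat order}\iff d(u')\geq d(u).\]

\begin{proposition}\label{prop:triangular}
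Let $u$ and $u'$ be admissible words of length $n$. Then $\Phi_u(x^u)=\pm1$. If $u'\neq u$ and $\Phi_u(x^{u'})\neq0$, then either $\tau(u')<\tau(u)$, or $\tau(u')=\tau(u)$ and $u\prec u'$.
\end{proposition}

\begin{proof}
The first claim follows from~\eqref{eq:product} and Lemma~\ref{lem:elem}. Suppose that $\Phi_u(x^{u'})\neq0$. For each block $B$ of $\pi(u)$, the words $u'|_B$ and $u|_B$ have the same bidegree, and $d(u'|_B)\geq d(u|_B)$. With the convention $d_0=0$, we get
\[d_i(u')=\sum_Bd_{|B\cap[i]|}(u'|_B)\geq\sum_Bd_{|B\cap[i]|}(u|_B)=d_i(u).\]
Hence $\tau(u')\leq\tau(u)$.

If equality holds, then $u_i$ and $u'_i$ have the same degree for all $i$. Since the bidegrees agree on each block, $u'$ is obtained from $u$ by exchanging the two colors in some of the blocks. The first position $j$ at which the words differ holds the first color of such a block. By Proposition~\ref{prop:partition}, step $j$ of $u$ has type (b). Thus the stack of the common prefix is open, $u_j=\bk$, and $u'_j=\kappa$. This means that $u\prec u'$.
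\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
List the admissible words so that $\tau(u)$ decreases along a linear extension of Bruhat order, breaking ties by $\prec$. By Proposition~\ref{prop:triangular}, the matrix $\big(\Phi_u(x^{u'})\big)$ is triangular with diagonal entries $\pm1$. The admissible monomials are therefore linearly independent in $R_n$, and they span it by Corollary~\ref{cor:span}. It follows that the $\Phi_u$ form a basis of the dual space.
\end{proof}

\section{The Hilbert Series}\label{sec:hilb}

In this section, we count admissible words, giving the letters $1,\theta,\xi,\omega$ the weights $z,qz,tz,qtz$.

\subsection{Factoring Admissible Words}

A word \defn{builds} $\sigma$ on a stack $T$ if reading it from $T$ leads to $T\sigma$, and no step deletes or replaces a symbol of $T$. By Lemma~\ref{lem:steps}, the set of such words depends only on $\sigma$ and $\kappa(T)$. A \defn{loop} is a word that builds the empty word. Let $N_\kappa$ be the generating function of loops when $\kappa(T)=\kappa$.

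Take a word that builds $\sigma=\sigma_1\cdots\sigma_m$ on $T$. Cut it at the last moments when the stack equals $T$, $T\sigma_1$, \ldots, $T\sigma_1\cdots\sigma_{m-1}$. This writes it uniquely as a loop followed by one factor for each symbol of $\sigma$. If the next color just before that symbol is $\kappa$, the possible factors are as follows.
\begin{itemize}
\item For $\st$, the factor is the letter $1$ followed by a loop. Its generating function is $y_\kappa:=zN_\kappa$.
\item For $\kappa$, the factor is the letter $1$, then a word building $\emptyset$ or $\kappa$, then the letter $\bk$, and then a loop with next color $\bk$. We call its generating function $\ell_\kappa$.
\end{itemize}
Write $y,\ell$ for $y_\theta,\ell_\theta$ and $y',\ell'$ for $y_\xi,\ell_\xi$. The second description gives
\begin{equation}\label{eq:ell}
\ell=t\,y(1+\ell)\,y',\qquad\ell'=q\,y'(1+\ell')\,y.
\end{equation}

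A nonempty loop builds one of the words $\sigma$ in Lemma~\ref{lem:steps}(c) or (d), and then deletes it with its last letter. Hence $N_\theta=1+yK$, where
\begin{equation}\label{eq:K}
\begin{split}
K={}&q(y+\ell+\ell\ell')\\
&+qt\left(y^2(1+\ell)+y\ell y'(1+\ell')+\ell\ell'y(1+\ell)+\frac{y\ell\ell'(1+\ell)}{1-\ell\ell'}\right).
\end{split}
\end{equation}
The terms appear in the order of the lists in that lemma.

Finally, let $A$ be the sum, over all $\sigma$ that can follow a stack with next color $\theta$, of the product of the series of the symbols of $\sigma$. Let $A'$ be the same sum for next color $\xi$. Separating the first symbol gives
\begin{equation}\label{eq:A}
A=1+yA+\ell A',\qquad A'=1+y'A'+\ell'A.
\end{equation}
The generating function of admissible words is $N_\theta A$.

\subsection{Solving the System}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y:=\sum_n\Hilb(R_n;q,t)z^{n+1}$. By Theorem~\ref{thm:basis}, $Y=yA$. Exchanging $q$ and $t$ exchanges the primed and unprimed series. It also fixes $Y$, because exchanging $\theta$ and $\xi$ preserves $I_n$. Hence $Y=y'A'$ as well, and dividing~\eqref{eq:A} by $Y$ gives
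\begin{equation}\label{eq:Y}
\frac1Y=\frac1y-1-\frac{\ell}{y'}=\frac1{y'}-1-\frac{\ell'}{y}.
\end{equation}
The second equality says that $y(1+\ell)=y'(1+\ell')$. Call this series $P$, and put $L:=\ell\ell'$. Neither has a constant term.

By~\eqref{eq:ell}, $\ell=tPy'$ and $\ell'=qPy$. Thus $\ell(1+\ell')=tP^2$ and $\ell'(1+\ell)=qP^2$, that is,
\[\ell=tP^2-L,\qquad\ell'=qP^2-L.\]
Multiplying these two identities gives the first equation of the theorem.

Next, multiply~\eqref{eq:K} by $P$. We have $qPy=\ell'$. The next four terms add up to
\[P\,(q\ell+qL+t\ell'+tL)=2qtP^3,\]
and the last two add up to $qtP^2L(2-L)/(1-L)$. The identity $N_\theta=1+yK$ reads $1/z=1/y+K$, so
\[\frac Pz=(1+\ell)+\ell'+2qtP^3+qtP^2\,\frac{L(2-L)}{1-L}.\]
This is the second equation of the theorem. The two equations determine the coefficients of $P$ and $L$ recursively. Finally,~\eqref{eq:Y} gives
\[\frac PY=(1+\ell)-P-tP^2=1-P-L.\qedhere\]
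\end{proof}

\begin{example}
With $s=q+t$ and $p=qt$, the first Hilbert series are as follows.
\[
\begin{array}{|c|l|c|}
\hline
n&\Hilb(R_n;q,t)&\dim R_n\\ \hline
1&1&1\\
2&1+s&3\\
3&1+2s+2p&7\\
4&1+3s+2s^2+3p&18\\
5&1+4s+5s^2+4p+10sp&53\\
6&1+5s+9s^2+5p+5s^3+18sp+14p^2&142\\ \hline
\end{array}
\]
\end{example}

\section{Extensions}\label{sec:ext}

\subsection{The Top Degree}

Write $R_{n,k}$ for the component of $R_n$ of total degree $k$.

\begin{corollary}\label{cor:top}
We have $R_{n,k}=0$ for $k>2n/3$, and
\[\dim R_{3m,2m}=\frac1{3m+1}\,[x^m]\,(1+2x+2x^2)^{3m+1}.\]
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:main}, put $q=t=\varepsilon^{-3}$ and replace $z,P,L$ by $\varepsilon^2z,\varepsilon^2P,\varepsilon^2L$. The equations become $L=(P^2-\varepsilon L)^2$ and
\[P=z\left(1-2\varepsilon^2L+2\varepsilon P^2+2P^3+P^2\,\frac{L(2-\varepsilon^2L)}{1-\varepsilon^2L}\right),\]
and we have
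\[\sum_{n,k}\dim R_{n,k}\,\varepsilon^{2n-3k}z^{n+1}=\frac{P}{1-\varepsilon^2P-\varepsilon^2L}.\]
No negative power of $\varepsilon$ occurs on the right, which proves the first claim. At $\varepsilon=0$ the right side is the solution of $P=z(1+2P^3+2P^6)$. Lagrange inversion gives the second claim.
\end{proof}

These dimensions begin $1,2,14,132,1432$. They agree with the Catalan numbers $C_{2m}$ for $m\leq3$, but $C_8=1430$.

\subsection{Commuting Variables}

Take $m$ sets of $n$ commuting variables. Define $M_\alpha$ as before, now for words $\alpha$ in the nonconstant monomials in $m$ variables, and form the quotient by the ideal they generate. Its multigraded Hilbert series is
\[\sum_\lambda c_\lambda(n)\,s_\lambda(q_1,\ldots,q_m),\]
with coefficients $c_\lambda(n)$ that do not depend on $m$. This is the universal series of~\cite{AB}. Theorem~\ref{thm:main} gives all of its coefficients indexed by partitions with at most two columns.

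\begin{corollary}
Let $\lambda$ have $a$ parts equal to $2$ and $b$ parts equal to $1$, and no other parts. For every $n$,
\[c_\lambda(n)=[q^{a+b+1}\,t^a\,z^{n+1}]\ \frac{(q-t)P}{1-P-L}.\]
\end{corollary}

\begin{proof}
The same construction applies to $m$ anticommuting sets. In both cases, the degree $k$ component of the quotient is a polynomial functor of $\mathbb{Q}^m$. The multiplicity of $s_\lambda$ in such a functor equals the multiplicity of the Specht module of shape $\lambda$ in its multilinear part for $m=k$~\cite[Chapter I, Appendix A]{Mac}.

Match the commuting monomial $x^{(1)}_{i_1}\cdots x^{(k)}_{i_k}$ with the anticommuting monomial $\theta^{(1)}_{i_1}\cdots\theta^{(k)}_{i_k}$. This twists the action of $\mathfrak{S}_k$ on the superscripts by the sign character. In both cases, the multilinear part of the ideal is spanned by products of some $M_\alpha$ with a monomial. All terms of one such product list the superscripts in the same order, so these spanning elements correspond up to sign.

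The two multilinear quotients therefore differ by the sign character. Writing $\lambda'$ for the conjugate partition, we obtain
\[\Hilb(R_n;q,t)=\sum_\lambda c_\lambda(n)\,s_{\lambda'}(q,t).\]
The result follows from $(q-t)\,s_{(a+b,a)}(q,t)=q^{a+b+1}t^a-q^at^{a+b+1}$.
\end{proof}

\end{document}
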